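\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries Spectrum of Nonergodic Affine Systems\\ and of Commuting Nilrotations}
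\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez proved that the spectrum of a nilsystem, ergodic or not, consists of a discrete part and a Lebesgue part of infinite multiplicity. We prove this for every affine transformation of every finite-volume homogeneous space. We then determine the spectral type and the multiplicity function of any number of commuting nilrotations. Here the dichotomy fails, even for ergodic actions, and is replaced by a decomposition into Hausdorff measures on polynomial images. We also answer a question of Hern\'andez on the discrete-spectrum factor.
\end{abstract}

\section{Introduction}

Let $G$ be a second countable Lie group and $\Gamma$ a closed subgroup such that $X=G/\Gamma$ carries a $G$-invariant probability measure $\mu$. We call $X$ a \emph{finite-volume homogeneous space}. An \emph{affine transformation} of $X$ is a map $T(g\Gamma)=\tau\varphi(g)\Gamma$, where $\tau\in G$ and $\varphi$ is a continuous automorphism of $G$ with $\varphi(\Gamma)=\Gamma$. It preserves $\mu$. If $G$ is $s$-step nilpotent and $\Gamma$ is discrete and cocompact, then $X$ is an \emph{$s$-step nilmanifold}. If moreover $\varphi$ is the identity, then $T$ is a \emph{nilrotation} and $(X,\mu,T)$ is a \emph{nilsystem}.

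The spectrum of an ergodic nilsystem is the sum of a discrete part and, possibly, a Lebesgue part of infinite multiplicity. This goes back to Green \cite{AGH}, Stepin \cite{St} and Parry \cite{Pa} under connectedness assumptions. It was proved for $2$-step systems by Host, Kra and Maass \cite{HKM}, and for all steps by Ackelsberg, Richter and Shalom \cite{ARS}. Hern\'andez \cite[Theorem 1.2]{He} removed the assumption of ergodicity. Our first theorem shows that nilpotency is not needed either.

Let $\fg$ be the Lie algebra of $G$. We write $\alpha$ for the automorphism $g\mapsto\tau\varphi(g)\tau^{-1}$ and for its differential. A linear map is \emph{elliptic} if it is invertible and generates a bounded group. Let $\fm$ be the smallest $\alpha$-invariant ideal of $\fg$ such that $\alpha$ is elliptic on $\fg/\fm$, and let $M$ be the corresponding connected subgroup. We denote by $L^2(X)^M$ the space of $M$-invariant functions.

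\begin{theorem}\label{A}
Let $T$ be an affine transformation of a finite-volume homogeneous space $X$. Then $T$ has discrete spectrum on $L^2(X)^M$. On the orthocomplement of $L^2(X)^M$, if it is nonzero, $T$ has infinite Lebesgue spectrum.
\end{theorem}

We do not assume that $T$ is ergodic, that $X$ is compact or connected, or that $\Gamma$ is discrete. For a nilsystem we have $M=[\tau,G^\circ]$, where $G^\circ$ is the identity component, and we recover \cite[Theorem 1.2]{He}. The proof does not use the ergodic case.

Outside the nilpotent setting, spectra of ergodic affine maps and homogeneous flows were studied by Dani \cite{Da} and by Brezin and Moore \cite{BM}; see the survey \cite{KSS}. For flows, the group $M$ and the absolute continuity of the spectrum off the $M$-fixed vectors come from Moore's work \cite{Mo}, and we claim no novelty for these aspects. The point of Theorem \ref{A} is that the type is exactly Lebesgue and the multiplicity is infinite, with no hypothesis on the system.

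We next consider several transformations. A \emph{$\Z^d$-nilsystem} is a nilmanifold with commuting nilrotations $T_1,\dots,T_d$, given by elements $\tau_1,\dots,\tau_d$. Its spectral measures live on $\T^d=\R^d/\Z^d$. Put $D_j=\log\Ad\tau_j$. For $v\in\R^d$, let $M_v$ be the connected subgroup whose Lie algebra is the ideal generated by the image of $\sum_jv_jD_j$. The \emph{rank} of a polynomial map is the largest rank of its derivative, and $\vol_r$ denotes $r$-dimensional Hausdorff measure.

\begin{theorem}\label{B}
For every $s$-step $\Z^d$-nilsystem there is a decomposition into invariant subspaces
$$L^2(X)=\cH_0\oplus\cH_1\oplus\dots\oplus\cH_d,$$
some of which may be zero, with the following properties.
\begin{enumerate}[(a)]
\item The space $\cH_0$ is the closed span of the joint eigenfunctions. It consists of the functions invariant under all the groups $M_v$.
\item The maximal spectral type on $\cH_r$ is the restriction of $\vol_r$ to a countable union of sets $P(\R^m)\bmod\Z^d$, where $m=\dim X$ and each $P\colon\R^m\to\R^d$ is a polynomial map of rank $r$ and degree at most $s-1$.
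\item If $\cH_d\neq\{0\}$, then the action has infinite Lebesgue spectrum on $\cH_d$.
\end{enumerate}
\end{theorem}

Theorem \ref{formula} below lists the polynomials and gives the multiplicity function, so it determines the Koopman representation up to unitary equivalence. Its proof applies the orbit method, in particular the restriction theorem of Corwin and Greenleaf \cite{CG}, to a suspension of the action. For $d=1$ only $\cH_0$ and $\cH_d$ are present, which explains the dichotomy in \cite{ARS,He}. For $d\geq2$ the intermediate spaces do occur, and no polynomial can be excluded from (b).

\begin{theorem}\label{C}
\begin{enumerate}[(a)]
\item Let $s\geq2$ and let $P\colon\R^m\to\R^d$ be any polynomial map of degree at most $s-1$. Then some function on some $s$-step $\Z^d$-nilsystem has spectral measure equivalent to the restriction of $\vol_r$ to $P(\R^m)\bmod\Z^d$, where $r$ is the rank of $P$.
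\item There is an ergodic $2$-step $\Z^2$-nilsystem whose continuous spectrum is nonzero and purely singular, and whose set of essential multiplicities is $\N=\{1,2,\dots\}$.
\end{enumerate}
\end{theorem}

On a nilsystem, the correlations of a function orthogonal to the eigenfunctions tend to zero; see \cite{ARS,FK} for the ergodic case and \cite[Corollary 1.3]{He} in general. For $\Z^d$-actions we obtain an exact criterion.

\begin{corollary}\label{decay}
Let $f\in L^2(X)$ be a function on a $\Z^d$-nilsystem. Then $\int\bar f\cdot f\circ T_1^{n_1}\cdots T_d^{n_d}\,d\mu\to0$ as $|n|\to\infty$ if and only if $f\perp L^2(X)^{M_v}$ for every $v\in\R^d\setminus\{0\}$.
\end{corollary}

Finally, consider a nilsystem with $G=\langle G^\circ,\tau\rangle$. Two groups are attached to it in \cite{He}. The \emph{Leibman group} $H$ describes almost every orbit closure and the Host--Kra factors. The rational closure $J=\mathcal J([\tau,G],\Gamma)$ of $[\tau,G]$ describes the discrete-spectrum factor. It is left open in \cite[Section 1]{He} whether they are related as follows.

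\begin{theorem}\label{D}
For every nilsystem, $\mathcal J([\tau,G],\Gamma)=[H,G]$. Thus the discrete-spectrum factor is $G/[H,G]\Gamma$.
\end{theorem}

We do not obtain a common generalization of Theorems \ref{A} and \ref{B}. For several commuting affine maps of an arbitrary homogeneous space we prove only Corollary \ref{several}, which identifies the discrete part and shows that the rest of the spectrum has dimension at least one.

\section{Preliminaries}

\subsection{Background from homogeneous spaces}

Let $N$ be the universal cover of $G^\circ$. It acts on $X$ with open orbits, and $\alpha$ lifts to $N$. Put $Uf=f\circ T^{-1}$ and $\pi(g)f(x)=f(g^{-1}x)$. Then
\begin{equation}\label{cov}
U\pi(g)U^{-1}=\pi(\alpha(g))\qquad(g\in N).
\end{equation}
Using $T^{-1}$ in place of $T$ does not affect any of our statements. We say that a subset of $\fg$ \emph{fixes} a vector if the one-parameter groups of its elements do. We need the following case of Moore's theorem on the Mautner phenomenon.

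\begin{theorem}[\cite{Mo}]\label{mautner}
Let $Y$ be an element of the Lie algebra of a connected Lie group, with $\ad Y$ nilpotent. In any unitary representation of the group, a vector fixed by $Y$ is fixed by the ideal generated by $Y$.
\end{theorem}

\subsection{Background from spectral theory}

We write $e(t)=e^{2\pi it}$ and use $e$ to identify $\T$ with the unit circle. Given commuting unitaries $U_1,\dots,U_d$, put $U^n=U_1^{n_1}\cdots U_d^{n_d}$. The \emph{spectral measure} of a vector $f$ is defined by $\langle U^nf,f\rangle=\int_{\T^d}e(n\cdot\theta)\,d\sigma_f(\theta)$. A representation of $\Z^d$ or $\R^d$ on a separable Hilbert space is determined by its maximal spectral type and its multiplicity function. It has \emph{infinite Lebesgue spectrum} if the type is Lebesgue and the multiplicity is infinite almost everywhere.

If $\rho$ is a unitary representation of a Lie group and $\fw$ is an abelian subalgebra, the \emph{spectral resolution} of $\fw$ is the projection-valued measure $E$ on $\fw^*$ with $\rho(\exp w)=\int e(\xi(w))\,dE(\xi)$.

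\begin{lemma}\label{tail}
Let $U$ be a unitary operator on a separable space $\cH$. Let $I=\Pi_0\geq\Pi_1\geq\cdots$ be projections that commute with $U$ and tend strongly to $0$. If $U$ has Lebesgue maximal spectral type on every $\Pi_R\cH$, then $U$ has infinite Lebesgue spectrum.
\end{lemma}
\begin{proof}
Diagonalize $U$ on $\cH=\int_\T^\oplus\cH_\theta\,d\theta$. The $\Pi_R$ decompose into projections $\Pi_R(\theta)$. For almost every $\theta$ these are all nonzero and decrease to $0$, which forces $\dim\cH_\theta=\infty$.
\end{proof}

\begin{lemma}\label{unbounded}
A nontrivial strongly continuous group $(u_t)_{t\in\R}$ of unitaries, induced by automorphisms of the measure algebra of a probability space, has unbounded spectrum.
\end{lemma}
\begin{proof}
Otherwise $\|u_t-I\|\to0$ as $t\to0$. If $u_t\neq I$, some set $A$ differs from its image $A'$. Then $A\setminus A'$ has positive measure and is disjoint from its own image, so $\|u_t-I\|\geq\sqrt2$. Hence $u_t=I$ for small $t$, and so for all $t$.
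\end{proof}

\begin{lemma}\label{poly}
If $P\colon\R^m\to\R^d$ is a polynomial map of rank $r$, then the image of Lebesgue measure under $P$ has the same null sets as the restriction of $\vol_r$ to $P(\R^m)$.
\end{lemma}
\begin{proof}
The set $\Sigma$ where the derivative has rank less than $r$ is a proper algebraic subset, so it is null. Stratifying $\Sigma$ shows that $P(\Sigma)$ is semialgebraic of dimension less than $r$, so $\vol_r(P(\Sigma))=0$. By the constant rank theorem, $\R^m\setminus\Sigma$ is covered by countably many open sets on each of which $P$ is a submersion onto an $r$-dimensional submanifold. On each of these sets the claim follows from Fubini's theorem.
\end{proof}

\subsection{The orbit method}

Let $L$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fl$. Kirillov's correspondence attaches an irreducible representation $\pi_\cO$ to each coadjoint orbit $\cO\subseteq\fl^*$; see \cite{CGbook}. The group of an ideal acts trivially in $\pi_\cO$ if and only if some, equivalently every, $\xi\in\cO$ vanishes on the ideal.

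\begin{theorem}[Howe \cite{Ho}, Richardson \cite{Ri}]\label{HR}
Let $\Delta$ be a lattice in $L$. Then $L^2(L/\Delta)=\bigoplus_{\cO\in\Omega}m(\cO)\pi_\cO$, where $\Omega$ is countable and $1\leq m(\cO)<\infty$. An orbit belongs to $\Omega$ if and only if it contains some $\xi$ having a rational polarization $\mathfrak p$ such that $\xi(\log\delta)\in\Z$ for all $\delta\in\Delta\cap\exp\mathfrak p$.
\end{theorem}

These papers also compute $m(\cO)$. The criterion shows that $\cO\in\Omega$ implies $k\cO\in\Omega$ for every $k\in\N$. The next theorem is the abelian case of the main result of \cite{CG}.

\begin{theorem}[Corwin--Greenleaf]\label{CGthm}
Let $\mathfrak a\subseteq\fl$ be an abelian subalgebra, $A=\exp\mathfrak a$, and $p\colon\fl^*\to\mathfrak a^*$ the restriction map. The maximal spectral type of $\pi_\cO|_A$ is the image under $p$ of the invariant measure class on $\cO$. Its multiplicity at almost every $y\in\mathfrak a^*$ is the number $n_\cO(y)$ of $A$-orbits in $\cO\cap p^{-1}(y)$.
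\end{theorem}

\section{Spectrum of affine transformations}

In this section we prove Theorem \ref{A}. As in \cite{Pa,ARS,He}, we move spectral measures by conjugating $U$ with group elements. Those papers use a central torus, which need not exist here. We use instead the high frequencies of an abelian subalgebra, which need not be an ideal of $\fg$.

\subsection{The discrete component}

\begin{proposition}\label{discrete}
The operator $U$ has discrete spectrum on $L^2(X)^M$.
\end{proposition}
\begin{proof}
This space is invariant under $U$ and $N$. It contains a dense set of functions $f=\int_N\psi(g)\pi(g)f_0\,dg$, with $\psi\in C_c^\infty(N)$ and $f_0$ bounded and $M$-invariant. Such an $f$ is a bounded function and a smooth vector, and $d\pi(Y)f$ depends only on $Y$ modulo $\fm$. By \eqref{cov},
$$\|d\pi(Y)U^nf\|_2=\|d\pi(\alpha^{-n}Y)f\|_2\qquad(Y\in\fg).$$
This is bounded in $n\in\Z$, because $\alpha$ is elliptic on $\fg/\fm$. The vector fields given by $\fg$ span every tangent space of $X$, and $\mu$ has a smooth positive density. By Rellich's theorem, $\{U^nf\}$ is precompact in $L^2_{\mathrm{loc}}(X)$. It is uniformly bounded and $\mu$ is finite, so it is precompact in $L^2(X)$. Hence $f$ lies in the closed span of the eigenfunctions.
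\end{proof}

\subsection{Shears}

Let $D$ be a derivation of a Lie algebra $\fh$. We call $(\fh,\fw,D)$ a \emph{shear} if $\fw$ is an abelian ideal of $\fh$ and $D\fh\subseteq\fw\subseteq\ker D$.

\begin{lemma}\label{algebra}
Let $\kappa$ be an elliptic automorphism of $\fg$ and $D\neq0$ a nilpotent derivation commuting with it. Let $\fh$ be minimal among the subalgebras invariant under $\kappa$ and $D$ on which $D\neq0$. Then there is a $\kappa$-invariant $\fw$ such that $(\fh,\fw,D)$ is a shear.
\end{lemma}
\begin{proof}
We first find a proper ideal $\fh_0$ of $\fh$ that is $\kappa$-invariant and contains $D\fh$. If $\fh$ is solvable, take $\fh_0=D\fh+[\fh,\fh]$. It is proper because $D$ is nilpotent on the nonzero space $\fh/[\fh,\fh]$.

Otherwise let $\fh_0$ be the radical of $\fh$, and suppose that $D$ is nonzero on the semisimple algebra $\fh/\fh_0$. There $D=\ad B$, with $B\neq0$ nilpotent and fixed by $\kappa$. By the Jacobson--Morozov theorem there is $A$ with $[A,B]=2B$. Averaging over the compact closure of $\langle\kappa\rangle$, we may assume that $\kappa A=A$. The preimage of $\R A+\R B$ in $\fh$ is then a proper invariant subalgebra on which $D\neq0$. This contradicts minimality, so $D\fh\subseteq\fh_0$.

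In both cases $D\fh_0=0$ by minimality. For $Y\in\fh$ and $B\in\fh_0$ we get $[DY,B]=D[Y,B]-[Y,DB]=0$. So we can take for $\fw$ the center of $\fh_0$.
\end{proof}

\begin{lemma}\label{shear}
Let $(\fh,\fw,D)$ be a shear and $\rho$ a unitary representation, on a separable space, of the simply connected group of $\fh$. Let $V$ be a unitary with $V\rho(g)V^{-1}=\rho(e^Dg)$ for all $g$. Let $E$ be the spectral resolution of $\fw$, let $Y\in\fh$, and put $Z=DY$. Then $V$ commutes with $E$, and for every $R\geq0$ it has absolutely continuous spectrum on the range of $E(|\xi(Z)|>R)$. If $\rho(\exp tZ)$ has unbounded spectrum, then the maximal spectral type of $V$ on this range is Lebesgue.
\end{lemma}
\begin{proof}
Since $e^D$ fixes $\fw$, the operator $V$ commutes with $E$. Let $\nu$ be a probability measure on $\T\times\fw^*$ with the same null sets as their joint spectral resolution. We have $e^DY=Y+Z$ and
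$$\exp(-tY)\exp(t(Y+Z))=\exp w_t,\qquad w_t=\int_0^te^{-u\ad Y}Z\,du\in\fw,$$
because both sides have right logarithmic derivative $e^{-t\ad Y}Z$. With $u_t=\rho(\exp tY)$, it follows that
$$u_t^{-1}Vu_t=\rho(\exp w_t)V,\qquad u_t^{-1}\rho(\exp w)u_t=\rho(\exp(e^{-t\ad Y}w))\quad(w\in\fw).$$
Thus the null sets of $\nu$ are preserved by the maps
$$\Phi_t(\theta,\xi)=\bigl(\theta+\xi(w_t),\ \xi\circ e^{-t\ad Y}\bigr).$$
Put $g_\xi(t)=\xi(e^{-t\ad Y}Z)=\frac{d}{dt}\xi(w_t)$. Let $B\subseteq\T$ be Borel. By Fubini's theorem, the set $B\times\{|\xi(Z)|>R\}$ is $\nu$-null if and only if, for $\nu$-almost every $(\theta,\xi)$, the set
\begin{equation}\label{times}
\{t\in\R:\ \theta+\xi(w_t)\in B,\ |g_\xi(t)|>R\}
\end{equation}
is Lebesgue null. The map $t\mapsto\theta+\xi(w_t)$ is a local diffeomorphism wherever $g_\xi\neq0$. So \eqref{times} is null whenever $B$ is, which proves absolute continuity.

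Now assume that $\xi(Z)$ is not essentially bounded for $\nu$, and that \eqref{times} is null for almost every $(\theta,\xi)$. The functions $g_\xi$ form a finite-dimensional space. Hence there is $C\geq1$ with $\max_{[0,1]}|g_\xi'|\leq C\max_{[0,1]}|g_\xi|$ for all $\xi$. Choose $(\theta,\xi)$ such that \eqref{times} is null and $|g_\xi(0)|=|\xi(Z)|>2R+4C$. On an interval of length $1/(2C)$ in $[0,1]$ containing a maximum point of $|g_\xi|$, we have $|g_\xi|>R+2C$. On this interval, $t\mapsto\theta+\xi(w_t)$ is a local diffeomorphism, covers $\T$, and avoids $B$ for almost every $t$. So $B$ is null.
\end{proof}

\subsection{The Lebesgue component}

Let $\fk$ be an $\alpha$-invariant ideal of $\fg$, and let $\cH$ be the space of functions fixed by $\fk$. It is invariant under $U$ and $N$, and it is the $L^2$ space of a sub-$\sigma$-algebra. We call $\fk$ \emph{saturated} if every element of $\fg$ that fixes all of $\cH$ belongs to $\fk$.

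\begin{proposition}\label{key}
Suppose that $\fk$ is saturated and that $\alpha$ is not elliptic on $\fg/\fk$. Then $\fg/\fk$ has a nonzero $\alpha$-invariant subspace $\fw_0$, spanned by $\ad$-nilpotent elements, such that $U$ has infinite Lebesgue spectrum on the orthocomplement in $\cH$ of the vectors fixed by $\fw_0$.
\end{proposition}
\begin{proof}
Replace $\fg$ by $\fg/\fk$, and $N$ by the corresponding simply connected quotient. Then every nonzero element of $\fg$ acts nontrivially on $\cH$.

In each of two cases we will find $0\neq Z\in\fg_\C$ with $\alpha Z=\lambda Z$, such that $\fw_0=\operatorname{span}(\Re Z,\Im Z)$ is abelian. Let $E$ be the spectral resolution of $\fw_0$ on $\cH$, and put $\zeta(\xi)=\xi(Z)\in\C$, extending $\xi$ linearly. The orthocomplement in the statement is $E(\zeta\neq0)\cH$, and it is nonzero. By \eqref{cov}, for every bounded Borel function $\phi$ on $\C$,
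\begin{equation}\label{twist}
U\Bigl(\int\phi(\zeta)\,dE\Bigr)U^{-1}=\int\phi(\lambda\zeta)\,dE.
\end{equation}

\emph{Case 1: $\alpha$ has an eigenvalue off the unit circle.} Replacing $T$ by $T^{-1}$ if necessary, we may assume that an eigenvalue $\lambda$ of maximal modulus has $|\lambda|>1$. Let $Z$ be an eigenvector for $\lambda$. Then $[Z,\bar Z]=0$, since $|\lambda|^2$ is not an eigenvalue. The operator $\ad Z$ is conjugate to $\lambda\ad Z$, so it is nilpotent. It commutes with $\ad\bar Z$, so $\fw_0$ consists of $\ad$-nilpotent elements.

Put $\cH'=E(1\leq|\zeta|<|\lambda|)\cH$. By \eqref{twist}, $E(\zeta\neq0)\cH=\bigoplus_{n\in\Z}U^n\cH'$, so it suffices to show that $\dim\cH'=\infty$. Suppose not. Then $\fw_0$ has an eigenfunction $f\in\cH'$, with some frequency $\xi$ such that $\zeta(\xi)\neq0$. Moreover, the nonzero values of $|\zeta|$ at the atoms of $E$ lie in finitely many cosets of $|\lambda|^\Z$. For every $k\in\N$, the function $(f/|f|)^k1_{\{f\neq0\}}\in\cH$ is an eigenfunction with frequency $k\xi$. So $\N$ is contained in finitely many cosets of $|\lambda|^\Z$. This is impossible, as such a union has $O(\log R)$ points in $[1,R]$.

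\emph{Case 2: all eigenvalues of $\alpha$ have modulus one.} The Jordan decomposition in $\operatorname{Aut}(\fg)$ gives $\alpha=\kappa e^D$, with $\kappa$ and $D\neq0$ as in Lemma \ref{algebra}. Take $\fh$ and $\fw$ from that lemma. Since $\kappa$ is diagonalizable over $\C$, there is $Y\in\fh_\C$ with $\kappa Y=\lambda Y$ and $Z=DY\neq0$. Then $Z\in\fw_\C$ and $\alpha Z=\lambda Z$.

Let $Y_1$ be $\Re Y$ or $\Im Y$, and put $Z_1=DY_1$. The operator $\ad Z_1=[D,\ad Y_1]$ commutes with $D$. Hence $(\ad Z_1)^j=[D,\ad Y_1(\ad Z_1)^{j-1}]$ has trace zero for all $j\geq1$, and $\ad Z_1$ is nilpotent. (This is Jacobson's lemma.) Thus $\fw_0$ is spanned by $\ad$-nilpotent elements.

For $R\geq0$ put $\Pi_R=E(|\zeta|>R)$. By \eqref{twist}, $\Pi_R$ commutes with $U$. Let $\sigma_R$ be the maximal spectral type of $U$ on $\Pi_R\cH$. By Lemma \ref{tail}, it suffices to prove that each $\sigma_R$ is Lebesgue. The operator $\Theta=\int_{|\zeta|>R}\zeta/|\zeta|\,dE$ is unitary on $\Pi_R\cH$, and $\Theta^{-1}U\Theta=\lambda U$ there by \eqref{twist}. So the type $\sigma_R$ is invariant under rotation by $\lambda$.

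We now remove the elliptic part $\kappa$. By minimality, $\fh$ is generated by the real and imaginary parts of $Y$ and $Z$. Hence all eigenvalues of $\kappa$ on $\fh_\C$ are powers of $\lambda$. Let $Q$ be the closure of $\langle\kappa|_\fh\rangle$ in $\operatorname{Aut}(\fh)$. It is a closed subgroup of a diagonal torus, so every character of $Q$ takes a value in $\lambda^\Z$ at $\kappa$. For $g$ in the simply connected group of $\fh$, define operators on $L^2(Q,\cH)$ by
$$(\rho(g)F)(q)=\pi(q^{-1}(g))F(q),\qquad (VF)(q)=UF(\kappa q).$$
Since $Q$ commutes with $\alpha$, \eqref{cov} gives $V\rho(g)V^{-1}=\rho(e^Dg)$.

Expand $F$ in the characters of $Q$. This shows that the restriction of $V$ to $L^2(Q,\Pi_R\cH)$ is a direct sum of operators $\lambda^jU|_{\Pi_R\cH}$. Its maximal spectral type is therefore $\sigma_R$.

Each $q\in Q$ multiplies $Z$ by a scalar of modulus one. Hence $L^2(Q,\Pi_R\cH)$ is the range of $E_\rho(|\xi(Z)|>R)$, where $E_\rho$ is the spectral resolution of $\fw$ for $\rho$. This range is contained in the sum of the ranges of $E_\rho(\xi(\Re Z)\neq0)$ and $E_\rho(\xi(\Im Z)\neq0)$. By Lemma \ref{shear}, $\sigma_R$ is absolutely continuous.

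Finally, choose $Y_1$ as above with $Z_1\neq0$. The group $\rho(\exp tZ_1)$ is nontrivial and is induced by automorphisms of a measure algebra on $Q\times X$. By Lemma \ref{unbounded}, its spectrum is unbounded. The space $L^2(Q,\Pi_R\cH)$ contains the range of $E_\rho(|\xi(Z_1)|>R)$, so $\sigma_R$ is Lebesgue by Lemma \ref{shear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cH_{\mathrm{sing}}$ be the space of functions whose spectral measure is singular, atoms included. Let $\fk$ be the largest ideal of $\fg$ that fixes $\cH_{\mathrm{sing}}$. It is $\alpha$-invariant by \eqref{cov}. Let $\cH\supseteq\cH_{\mathrm{sing}}$ be the space of functions fixed by $\fk$. The elements of $\fg$ that fix $\cH$ form an ideal, so $\fk$ is saturated by maximality.

Suppose that $\alpha$ is not elliptic on $\fg/\fk$. By Proposition \ref{key}, a nonzero $\ad$-nilpotent element of $\fg/\fk$ fixes $\cH_{\mathrm{sing}}$. By Theorem \ref{mautner}, so does the ideal that it generates, contradicting the maximality of $\fk$. Therefore $\fm\subseteq\fk$, and $\cH_{\mathrm{sing}}\subseteq L^2(X)^M$. Together with Proposition \ref{discrete}, this shows that the spectrum is discrete on $L^2(X)^M$ and absolutely continuous on its orthocomplement.

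Suppose that the orthocomplement is nonzero. The ideal $\fk'$ of elements fixing all of $L^2(X)$ is saturated and does not contain $\fm$. So $\alpha$ is not elliptic on $\fg/\fk'$, and Proposition \ref{key} gives an invariant subspace with infinite Lebesgue spectrum. This subspace is orthogonal to $L^2(X)^M$. An operator with absolutely continuous spectrum that has such a subspace has infinite Lebesgue spectrum.
\end{proof}

\begin{corollary}\label{several}
Let $T_1,\dots,T_d$ be commuting affine transformations of a finite-volume homogeneous space, with associated groups $M_1,\dots,M_d$. The closed span of the joint eigenfunctions is $\bigcap_jL^2(X)^{M_j}$. If $f$ is orthogonal to this space, then $\sigma_f$ vanishes on every $\vol_1$-null subset of $\T^d$.
\end{corollary}
\begin{proof}
By Theorem \ref{A}, $L^2(X)^{M_j}$ is the discrete subspace of $U_j$. So the projections onto these spaces commute with each other and with the action. The first claim holds because a measure on $\T^d$ is atomic exactly when all its marginals are. The orthocomplement is a direct sum of invariant subspaces, on each of which some $U_j$ has absolutely continuous spectrum. The second claim follows, since a $\vol_1$-null set has null coordinate projections.
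\end{proof}

\section{Spectrum of $\Z^d$-nilsystems}

Fix an $s$-step $\Z^d$-nilsystem. We assume that $G$ is generated by $G^\circ$ and the $\tau_j$. This loses nothing, since in general $X$ is a finite disjoint union of invariant nilmanifolds of this form.

\subsection{Spectral type and multiplicity}

Let $\fg_i$ be the Lie algebra of the closure of the $i$-th term of the lower central series of $G$. Then $\fg_{s+1}=0$ and
\begin{equation}\label{filtration}
[\fg,\fg_i]\subseteq\fg_{i+1},\qquad D_j\fg_i\subseteq\fg_{i+1}.
\end{equation}
The maps $\Ad\tau_j$ commute, because the $T_j$ commute and $N$ acts locally freely. So the $D_j$ are commuting nilpotent derivations. Form the group
$$L=N\rtimes\R^d,$$
where $t\in\R^d$ acts on $N$ by $e^{t\cdot D}$, with $t\cdot D=\sum_jt_jD_j$. It is connected, simply connected, and nilpotent by \eqref{filtration}. Its Lie algebra is $\fl=\fg\oplus\R^d$, with $[e_j,Y]=D_jY$ for the standard basis $(e_j)$.

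The cocompact subgroup $N\rtimes\Z^d$ acts transitively on $X$, with $e_j$ acting as $T_j$. The stabilizer $\Delta$ of a point is discrete and cocompact, so it is a lattice in $L$. Let $\Omega$ and $m(\cO)$ be given by Theorem \ref{HR}, and let $p$ and $n_\cO$ be as in Theorem \ref{CGthm} for $\mathfrak a=\R^d$. For $\xi\in\fl^*$, define $P_\xi\colon\fg\to\R^d$ by
$$P_\xi(Y)_j=\xi(\Ad(\exp Y)e_j)=\xi(e_j)-\sum_{k=1}^{s-1}\frac1{k!}\,\xi\bigl((\ad Y)^{k-1}D_jY\bigr).$$
The terms with $k\geq s$ vanish by \eqref{filtration}.

Let $\cO$ be the orbit of $\xi$. The map $(Y,t)\mapsto\xi\circ\Ad(\exp(Y)\,t)$ is a submersion from $\fg\times\R^d$ onto $\cO$. Its composition with $p$ is $P_\xi(Y)$, because $\R^d$ is abelian. Hence $p(\cO)=P_\xi(\fg)$, and $p$ sends the invariant measure class of $\cO$ to the image of the Lebesgue class under $P_\xi$. Let $r(\cO)=\dim p(\cO)$ be the rank of $P_\xi$, and put
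$$\Omega_r=\{\cO\in\Omega:r(\cO)=r\},\qquad S_r=\bigcup_{\cO\in\Omega_r}p(\cO).$$

\begin{theorem}\label{formula}
The sets $S_r$ are $\Z^d$-periodic. The maximal spectral type of the $\Z^d$-action on $L^2(X)$ is $\sum_{r=0}^d\vol_r|_{S_r/\Z^d}$. For $\vol_r$-almost every $y\in S_r$, the multiplicity at $y\bmod\Z^d$ is
\begin{equation}\label{mult}
\sum_{\cO\in\Omega_r}m(\cO)\,n_\cO(y).
\end{equation}
\end{theorem}
\begin{proof}
By induction in stages, $L^2(L/\Delta)$ is induced from the representation of $N\rtimes\Z^d$ on $L^2(X)$. So it is the space of locally square integrable $F\colon\R^d\to L^2(X)$ with $F(t+n)=U^{-n}F(t)$ for $n\in\Z^d$, with the action
\begin{equation}\label{model}
(uF)(t)=F(t-u)\quad(u\in\R^d),\qquad(gF)(t)=\pi(e^{-t\cdot D}g)F(t)\quad(g\in N).
\end{equation}
View $j\in\Z^d$ as an element of $\fl^*$ vanishing on $\fg$. Multiplication by $e(j\cdot t)$ shows that \eqref{model} is equivalent to its twist by the corresponding character of $L$. Hence $\Omega$ and each $\Omega_r$ are invariant under $\cO\mapsto\cO+j$, and $S_r$ is periodic.

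The restriction of \eqref{model} to $\R^d$ is induced from the representation $n\mapsto U^n$ of $\Z^d$. Inducing the character $\theta\in\T^d$ gives the direct sum of the characters $y\in\theta+\Z^d$ of $\R^d$, and induction commutes with direct integrals. Thus the spectral type and multiplicity function of $\R^d$ on $L^2(L/\Delta)$ are the periodic lifts of those of $\Z^d$ on $L^2(X)$.

By Theorem \ref{CGthm} and Lemma \ref{poly}, the restriction of $\pi_\cO$ to $\R^d$ has type $\vol_{r(\cO)}|_{p(\cO)}$ and multiplicity $n_\cO$. Types of different dimensions are mutually singular, since $\vol_r(S_{r'})=0$ for $r'<r$. Summing over $\Omega$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cH_r$ be the spectral subspace of the set $(S_r\setminus\bigcup_{r'<r}S_{r'})/\Z^d$. Theorem \ref{formula} gives the decomposition and (b), and shows that $\cH_0$ is the discrete part. A unipotent map is elliptic only if it is the identity, so the group attached to $T_j$ in Theorem \ref{A} is $M_{e_j}$. These groups generate a group containing every $M_v$. Now (a) follows from Corollary \ref{several}.

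For (c), let $\cO\in\Omega_d$ and $y\in\R^d$. The set $p(\cO)$ contains a ball. So for all large $k\in\N$, the set $p(k\cO)=kp(\cO)$ contains a unit cube, and there is $j_k\in\Z^d$ with $y\in p(k\cO+j_k)$. The orbits $k\cO+j_k$ belong to $\Omega_d$.

We check that they are distinct. Take $\xi\in\cO$. It is nonzero on $\fg$, since $P_\xi$ is not constant. Let $i$ be maximal with $\xi|_{\fg_i}\neq0$. By \eqref{filtration}, every element of $k\cO+j_k$ restricts to $k\xi$ on $\fg_i$, so the orbit determines $k$. Thus $S_d=\R^d$, and \eqref{mult} with $r=d$ is infinite for every $y$.
\end{proof}

\subsection{Decay of correlations}

\begin{proof}[Proof of Corollary \ref{decay}]
For $v\in\R^d$, the span of $\{\Ad(g)v-v:g\in N\}$ is an ideal of $\fg$. It contains the image of $v\cdot D$ and is contained in the ideal generated by this image. So it is the Lie algebra of $M_v$, and it is an ideal of $\fl$. Consequently, for $\xi\in\cO$, the function $v\cdot P_\xi$ is constant if and only if this ideal acts trivially in $\pi_\cO$. Otherwise, by irreducibility, it fixes no nonzero vector of $\pi_\cO$.

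Let $F\in L^2(L/\Delta)$ be the function equal to $f$ on $[0,1)^d$, and let $\eta$ be its spectral measure on $\R^d$. By \eqref{model}, $\eta$ projects to $\sigma_f$. Also, $F$ is orthogonal to the $M_v$-fixed vectors if and only if $f$ is.

Suppose that this holds for all $v\neq0$. Then $\eta$ is a countable sum of images of measures $\psi(Y)\,dY$, with $\psi\in L^1(\fg)$, under maps $P_\xi$ for which no $v\cdot P_\xi$ with $v\neq0$ is constant. For such a map, the largest nonconstant coefficient of $n\cdot P_\xi$ has size at least $c|n|$, for some $c>0$. The van der Corput estimate \cite[Proposition 2.1]{SW} bounds the integral of $e(n\cdot P_\xi)$ over any fixed cube by $O(|n|^{-1/(s-1)})$. Approximating $\psi$ by step functions, we get $\widehat{\sigma_f}(n)\to0$.

Conversely, suppose that $F$ is not orthogonal to the $M_v$-fixed vectors for some $v\neq0$. Then $\eta$ dominates a nonzero compactly supported measure $\eta'$ on a hyperplane $\{y:v\cdot y=c\}$. By Dirichlet's theorem there are $n_i\in\Z^d$ with $|n_i|\to\infty$ and $\operatorname{dist}(n_i,\R v)\to0$. Then $|\widehat{\eta'}(n_i)|\to\eta'(\R^d)>0$. Decay of Fourier coefficients passes from a measure on $\T^d$ to any measure that it dominates, so $\widehat{\sigma_f}$ does not tend to zero.
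\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{C}]
(a) Let $W$ be the space of real polynomials on $\R^m$ of degree at most $s-1$, and $W_\Z$ the lattice of those with integer coefficients. Give $G=\R^m\times W$ the product
$$(x,w)(x',w')=(x+x',\ w(\cdot+x')+w').$$
This group is $s$-step nilpotent, and $\Gamma=\Z^m\times W_\Z$ is a cocompact lattice in it. Write $P=(P_1,\dots,P_d)$ and take the commuting elements $\tau_j=(0,-P_j)$. For a Schwartz function $\psi$ on $\R^m$, put
$$f_\psi(x,w)=\sum_{n\in\Z^m}\psi(x+n)\,e(w(n)).$$
This function is right $\Gamma$-invariant. The maps $w\mapsto e(w(n))$ are distinct characters of $W/W_\Z$, so $\|f_\psi\|_{L^2(X)}=\|\psi\|_{L^2(\R^m)}$. Since $\tau_j^{-1}(x,w)=(x,P_j(\cdot+x)+w)$, we have $U_jf_\psi=f_{e(P_j)\psi}$. Hence the spectral measure of $f_\psi$ is the image of $|\psi|^2dx$ under $P\bmod\Z^d$. Take $\psi$ to be a Gaussian and apply Lemma \ref{poly}.

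(b) Let $G$ be the Heisenberg group, whose Lie algebra has a basis $A,B,C$ with $[A,B]=C$ central. Let $\Gamma$ be generated by $\exp A$ and $\exp B$. Choose $a,b\in\R$ with $1,a,b$ rationally independent, and put
$$Y=\sqrt2A+\sqrt3B,\qquad\tau_1=\exp Y,\qquad\tau_2=\exp(aY+bC).$$
These elements commute. The map $T_1$ is ergodic, because it is ergodic on the factor torus $\T^2$ \cite{AGH}. On $L^2(\T^2)$ the action has simple discrete spectrum.

The orthocomplement is the sum, over $k\in\Z\setminus\{0\}$, of $|k|$ copies of the Schr\"odinger representation in which $\exp tC$ acts by $e(kt)$. Each copy can be realized on $L^2(\R)$ with $\exp tY$ acting as multiplication by $e(tx)$. Then $U_1$ and $U_2$ act as multiplication by $e(x)$ and $e(ax+kb)$. The map
$$\Z\times\R\to\T^2,\qquad(k,x)\mapsto(x,\ ax+kb)$$
is injective, by the choice of $a$ and $b$. So the continuous spectrum is carried by countably many disjoint lines, and its multiplicity on the $k$-th line is $|k|$.
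\end{proof}

\section{The discrete-spectrum factor and the Leibman group}

We work in the setting of \cite{He}: $G=\langle G^\circ,\tau\rangle$ and $G^\circ$ is simply connected. We use the following facts from \cite[Sections 2.1 and 3]{He}.
\begin{enumerate}[(i)]
\item The group $J=\mathcal J([\tau,G],\Gamma)$ is the smallest connected rational normal subgroup of $G^\circ$ containing $[\tau,G]=[\tau,G^\circ]$. It is normal in $G$, and $J\Gamma=\overline{[\tau,G]\Gamma}$.
\item The Leibman group is $H=\langle H^\circ,\tau\rangle$, where $H^\circ$ is connected, rational and normal in $G$. Moreover $\tau^l\in H^\circ\Gamma$ for some $l\in\N$.
\item The orbit closure of almost every $x\in X$ is $Hx$.
\end{enumerate}
A connected subgroup of $G^\circ$ is rational exactly when its Lie algebra is defined over $\mathbb Q$, for the rational structure spanned by $\log(\Gamma\cap G^\circ)$; see \cite[Chapter 5]{CGbook}.

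\begin{proof}[Proof of Theorem \ref{D}]
Let $\fh$ be the Lie algebra of $H^\circ$ and $D=\log\Ad\tau$. The group $[\tau,G^\circ]$ is connected, and it is the smallest normal subgroup of $G^\circ$ modulo which $\tau$ acts trivially. So its Lie algebra is $\fm$, the ideal generated by $D\fg$. Modulo the normal subgroup $[H^\circ,G^\circ][\tau,G^\circ]$, the generators of $H$ commute with those of $G$. Hence
$$[H,G]=[H^\circ,G^\circ]\,[\tau,G^\circ],$$
a connected normal subgroup with Lie algebra $[\fh,\fg]+\fm$.

We first show that this ideal is rational. The ideal $[\fh,\fg]$ is rational because $\fh$ is. Write $\tau^l=h\gamma$ with $h\in H^\circ$ and $\gamma\in\Gamma$. On $\fg/[\fh,\fg]$ the map $\Ad h$ is the identity, so there $lD=\log\Ad\gamma$ is defined over $\mathbb Q$. The ideal generated by its image is therefore rational, and so is $[\fh,\fg]+\fm$. By (i), $J\subseteq[H,G]$.

For the reverse inclusion, it suffices to show that $[H^\circ,G^\circ]\subseteq J$. Take $x$ as in (iii), let $x'$ be its image in $G/J\Gamma$, and let $\Lambda$ be the stabilizer of $x'$ in $G^\circ/J$. This is a lattice in $G^\circ/J$. Since $\tau$ is central in $G/J$, every $\gamma\in\Lambda$ fixes each point $\tau^nx'$. By continuity it fixes each point of $H^\circ x'$. Thus $h^{-1}\gamma h\in\Lambda$ for all $h\in H^\circ$. As $H^\circ$ is connected and $\Lambda$ is discrete, $h^{-1}\gamma h=\gamma$. Since $\log\Lambda$ spans the Lie algebra of $G^\circ/J$, the image of $H^\circ$ is central in $G^\circ/J$, as required.

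Finally, by (i) the $[\tau,G]$-invariant functions in $L^2(X)$ are exactly the functions on $G/J\Gamma$. The last assertion now follows from Theorem \ref{A}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARS} E. Ackelsberg, F. K. Richter, and O. Shalom. On the maximal spectral type of nilsystems. \emph{Proc. Amer. Math. Soc. Ser. B} 11, 2024. arXiv:2307.07213.

\bibitem{AGH} L. Auslander, L. Green, and F. Hahn. \emph{Flows on Homogeneous Spaces}. Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem{BM} J. Brezin and C. C. Moore. Flows on homogeneous spaces: a new look. \emph{Amer. J. Math.} 103:571--613, 1981.

\bibitem{CG} L. Corwin and F. P. Greenleaf. Spectrum and multiplicities for restrictions of unitary representations in nilpotent Lie groups. \emph{Pacific J. Math.} 135:233--267, 1988.

\bibitem{CGbook} L. Corwin and F. P. Greenleaf. \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}. Cambridge University Press, 1990.

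\bibitem{Da} S. G. Dani. Spectrum of an affine transformation. \emph{Duke Math. J.} 44:129--155, 1977.

\bibitem{FK} N. Frantzikinakis and B. Kuca. Degree lowering for ergodic averages along arithmetic progressions. \emph{J. Anal. Math.} 154, 2024.

\bibitem{He} F. Hern\'andez. Structure and spectrum of nonergodic nilsystems. arXiv:2602.21021, 2026.

\bibitem{HKM} B. Host, B. Kra, and A. Maass. Complexity of nilsystems and systems lacking nilfactors. \emph{J. Anal. Math.} 124:261--295, 2014.

\bibitem{Ho} R. Howe. On Frobenius reciprocity for unipotent algebraic groups over $\mathbb Q$. \emph{Amer. J. Math.} 93:163--172, 1971.

\bibitem{KSS} D. Kleinbock, N. Shah, and A. Starkov. Dynamics of subgroup actions on homogeneous spaces of Lie groups and applications to number theory. In \emph{Handbook of Dynamical Systems}, Vol. 1A, North-Holland, 2002.

\bibitem{Mo} C. C. Moore. The Mautner phenomenon for general unitary representations. \emph{Pacific J. Math.} 86:155--169, 1980.

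\bibitem{Pa} W. Parry. Spectral analysis of $G$-extensions of dynamical systems. \emph{Topology} 9:217--224, 1970.

\bibitem{Ri} L. F. Richardson. Decomposition of the $L^2$-space of a general compact nilmanifold. \emph{Amer. J. Math.} 93:173--190, 1971.

\bibitem{SW} E. M. Stein and S. Wainger. Oscillatory integrals related to Carleson's theorem. \emph{Math. Res. Lett.} 8:789--800, 2001.

\bibitem{St} A. M. Stepin. Flows on solvable manifolds. \emph{Uspekhi Mat. Nauk} 24(5):241--242, 1969.

\end{thebibliography}

\end{document}
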